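\documentclass{llncs}
\usepackage{amsmath,amssymb}

\spnewtheorem{mytheorem}{Theorem}{\bfseries}{\itshape}
\spnewtheorem{mylemma}[mytheorem]{Lemma}{\bfseries}{\itshape}
\spnewtheorem{mydefinition}[mytheorem]{Definition}{\bfseries}{\rmfamily}
\spnewtheorem{myexample}[mytheorem]{Example}{\bfseries}{\rmfamily}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EP}{\{\EE \mid \PP\}}
\newcommand{\pq}{\{p \mid q\}}
\newcommand{\Cop}{{\textstyle\coprod}}
\newcommand{\Prd}{{\textstyle\prod}}
\newcommand{\id}{\mathrm{id}}

\title{Lifting Closed Comprehension Categories, Elementwise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Dependent refinement types can be modelled by combining a split closed
comprehension category with a posetal fibration of predicates. Kura's lifting
theorem says that the combination is again a split closed comprehension
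category, and that erasing predicates preserves all of its structure strictly.
We give a short and complete proof. We show that set-builder notation makes
sense in a posetal fibration when it is read as a test for morphisms into a
predicate. With this notation, the argument for subsets of sets proves the
general theorem, including the strict Beck--Chevalley conditions.
\end{abstract}

\section{Introduction}

A refinement type $\{v : A \mid \varphi\}$ selects the values of $A$ that
satisfy $\varphi$, where $\varphi$ may mention variables of the context.
Kura~\cite{kura} builds models of such types from a split closed comprehension
category (SCCompC) $p : \EE \to \BB$ of underlying types and a posetal
fibration $q : \PP \to \BB$ of predicates. His main theorem
(Theorem~\ref{thm:main} below) states that the result $\pq : \EP \to \PP$ is a
SCCompC lying strictly above $p$. His paper gives formulas for the lifted
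structure and leaves out their verification, which it describes as lengthy in
the case of products.

How much verification is needed? Consider first the case where types are
families of sets and predicates are subsets. If $P$, $Q$ and $R$ constrain the
context, the argument and the result, then the refined function type is
\begin{equation}\label{eq:set}
  \{\, k \mid \pi k \in P \text{, and } k \cdot x \in R
     \text{ for all } x \in Q \text{ with } \pi x = \pi k \,\},
\end{equation}
where $\pi$ projects to the context and $\cdot$ is application. Here there is
little to prove. A map and its curried form respect the predicates under the
same condition, and substituting into~\eqref{eq:set} gives an expression of
the same form. For general $q$, however, \eqref{eq:set} is replaced by a
composite of a quantifier, an implication and several reindexing functors, one
of them along a symmetry isomorphism. A direct verification has to move
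substitutions through this composite.

We show that one can keep using~\eqref{eq:set}. We take generalized elements
whose stages are predicates, following Melli\`es and Zeilberger~\cite{mz}. We
then say that a condition $\Phi$ describes a predicate $S$ if a morphism lands
in $S$ exactly when all its values satisfy $\Phi$. Implication, quantification
and the Beck--Chevalley condition of $q$ enter in a single two-line
calculation, which shows that conditions such as~\eqref{eq:set} describe
predicates. After it, each adjunction and each substitution law is checked by
comparing two conditions on elements.

The construction and the theorem are Kura's. This paper adds the following.
\begin{itemize}
\item A set-builder calculus for posetal fibrations (\S\ref{sec:elements}).
\item A proof of the lifting theorem in this calculus, with the original
  hypotheses and conclusions (\S\ref{sec:lifting}). It uses no lemma
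  of~\cite{kura} and no gluing or coherence theorem.
\item A short example, not needed for the proof, which answers the question
  in~\cite[\S6.3]{kura} about products for admissible subsets
  (Example~\ref{ex:adm}).
\end{itemize}

\section{Preliminaries}

We follow the terminology of~\cite{jacobs,kura} and write composition as
juxtaposition. The chosen cartesian lifting of $u$ in a split fibration is
written $\bar u : u^*X \to X$.

A fibration $p : \EE \to \BB$ is a \emph{comprehension category with unit} if
it has a fibred terminal object functor $1 : \BB \to \EE$ with a right adjoint
$\{-\}$. Applying $p$ to the counit gives projections $\pi_X : \{X\} \to pX$,
which satisfy $\pi\{f\} = (pf)\pi$. We call $p$ \emph{full} if
$X \mapsto \pi_X$ is a fully faithful functor $\EE \to \BB^\to$. We use two
standard facts~\cite[\S10.4]{jacobs}: the unit $I \to \{1I\}$ is inverse to
$\pi_{1I}$, and the square $\pi\{f\} = (pf)\pi$ is a pullback when $f$ is
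cartesian.

Let $p$ be split, and put $u^+ = \{\bar u\} : \{u^*X\} \to \{X\}$. By the
pullback property, the morphisms into $\{u^*X\}$ are the pairs
$\langle i, x\rangle$ with $ui = \pi x$, where $\pi\langle i,x\rangle = i$ and
$u^+\langle i,x\rangle = x$. For vertical $f$, the equation
$\bar u\,(u^*f) = f\bar u$ gives
\begin{equation}\label{eq:vertical}
  u^+\{u^*f\} = \{f\}u^+, \qquad\text{that is,}\qquad
  \{u^*f\}\langle i,x\rangle = \langle i, \{f\}x\rangle .
\end{equation}

A \emph{SCCompC} is a split full comprehension category with unit, whose base
has a terminal object, together with adjunctions
$\Cop_X \dashv \pi_X^* \dashv \Prd_X$ subject to two conditions. For
$Y \in \EE_{\{X\}}$, write $\eta_Y : Y \to \pi_X^*\Cop_X Y$ and
$\epsilon_Y : \pi_X^*\Prd_X Y \to Y$ for the unit and the counit.
\begin{itemize}
\item Coproducts are \emph{strong}:
  $\kappa = \pi_X^+\{\eta_Y\} : \{Y\} \to \{\Cop_X Y\}$ is invertible. Note
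  that $\pi\kappa = \pi_X\pi_Y$.
\item The \emph{Beck--Chevalley (BC) conditions hold strictly}: for
  $u : I' \to pX$, $X' = u^*X$ and $Y' = (u^+)^*Y$, the transposes
  \[ \Cop_{X'}Y' \to u^*\Cop_X Y \qquad\text{and}\qquad
     u^*\Prd_X Y \to \Prd_{X'}Y' \]
  of $(u^+)^*\eta_Y$ and $(u^+)^*\epsilon_Y$ are identities.
\end{itemize}
Every cartesian morphism is isomorphic to a chosen one, so BC holds up to
isomorphism for all of them.

For $k : K \to \{\Prd_X Y\}$ and $x : K \to \{X\}$ with $\pi k = \pi x$, define
the \emph{application}
$k \cdot x = \{\epsilon_Y\}\langle x,k\rangle : K \to \{Y\}$. It commutes with
precomposition, and $\pi(k \cdot x) = x$. Composition binds more tightly than
application. The following lemma records the usual laws for transposition and
substitution in $p$.

\begin{mylemma}\label{lem:laws}
In a SCCompC, with $u$, $X'$, $Y'$ as above, the following hold.
\begin{enumerate}
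\item[(a)] If $g : Y \to \pi_X^*Z$ is the transpose of $f : \Cop_X Y \to Z$,
  then $\{g\}y = \langle \pi y, \{f\}\kappa y\rangle$.
\item[(b)] If $g : \pi_X^*Z \to Y$ is the transpose of $f : Z \to \Prd_X Y$,
  then $\{g\}\langle x,z\rangle = \{f\}z \cdot x$.
\item[(c)] $u^+\kappa y = \kappa u^{++}y$ and
  $u^{++}(k \cdot x) = u^+k \cdot u^+x$, for morphisms $y$, $k$, $x$ into
  $\{Y'\}$, $\{\Prd_{X'}Y'\}$, $\{X'\}$ with $\pi k = \pi x$.
\end{enumerate}
\end{mylemma}
\begin{proof}
The transposes are $(\pi_X^*f)\eta_Y$ and $\epsilon_Y(\pi_X^*f)$, and
$\{\eta_Y\}y = \langle \pi y, \kappa y\rangle$. So (a) and (b) follow
from~\eqref{eq:vertical}.

For (c), splitness and $\pi_X u^+ = u\pi_{X'}$ give
$(u^+)^*\pi_X^*Z = \pi_{X'}^*u^*Z$ and $\pi_X^+u^{++} = u^+\pi_{X'}^+$ for any
$Z \in \EE_{pX}$. Hence $u^{++} : \{\pi_{X'}^*u^*Z\} \to \{\pi_X^*Z\}$ sends
$\langle x,z\rangle$ to $\langle u^+x, u^+z\rangle$. Strict BC says that
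$\eta_{Y'} = (u^+)^*\eta_Y$ and $\epsilon_{Y'} = (u^+)^*\epsilon_Y$, so
by~\eqref{eq:vertical},
\[ u^{++}\{\eta_{Y'}\} = \{\eta_Y\}u^{++}, \qquad
   u^{++}\{\epsilon_{Y'}\} = \{\epsilon_Y\}u^{++}. \]
Apply the first equation to $y$ and take second components. Apply the second
to $\langle x,k\rangle$. \qed
\end{proof}

A fibration $q : \PP \to \BB$ is \emph{posetal} if its fibres are posets. It
is then split and faithful, and we call the objects of $\PP_I$
\emph{predicates} on $I$. It is a \emph{fibred ccc} if its fibres have $\top$,
$\wedge$ and $\Rightarrow$, and reindexing preserves them. It has
\emph{$p$-products} if each $\pi_X^* : \PP_{pX} \to \PP_{\{X\}}$ has a right
adjoint $\forall_X$ and the BC condition
$u^*\forall_X = \forall_{u^*X}(u^+)^*$ holds.

\section{Lifting SCCompCs by Elements}

Fix a SCCompC $p : \EE \to \BB$ and a posetal fibred ccc $q : \PP \to \BB$
with $p$-products.

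\subsection{Set-Builder Notation for Predicates}\label{sec:elements}

Call $u : qP \to qP'$ \emph{valid} from $P$ to $P'$ if $P \le u^*P'$. Since
$q$ is faithful, we identify the morphisms of $\PP$ with the valid morphisms
of $\BB$.

\begin{mydefinition}\label{def:elements}
An \emph{element} of $I \in \BB$ consists of a predicate $V$, its
\emph{stage}, and a morphism $x : qV \to I$. For $P \in \PP_I$, we write
$x \in P$ if $x$ is valid from $V$ to $P$.

Let $\Phi$ be any condition on elements of $I$. We say that $\Phi$
\emph{describes} $S \in \PP_I$, and write $S = [\,x \mid \Phi(x)\,]$, if for
every predicate $W$ and every $u : qW \to I$,
\[ u \text{ is valid from } W \text{ to } S
   \quad\iff\quad \Phi(uw) \text{ holds for all } w \in W. \]
\end{mydefinition}
The operations $ux$, $\langle i,x\rangle$ and $k \cdot x$ leave the stage
unchanged, and equal elements have equal stages. We say that $x$ is
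\emph{over} $i$ if $\pi x = i$. An element that satisfies $\Phi$ need not
belong to $[\,x \mid \Phi(x)\,]$. We use brackets only through the displayed
test.

\begin{mylemma}\label{lem:sets}
\begin{enumerate}
\item[(a)] $x \in u^*P$ iff $ux \in P$; and $x \in P \wedge P'$ iff $x \in P$
  and $x \in P'$.
\item[(b)] $P = [\,x \mid x \in P\,]$, and a condition describes at most one
  predicate. In particular, predicates with the same elements are equal.
\item[(c)] If $S = [\,x \mid \Phi(x)\,]$ and $S' = [\,x \mid \Psi(x)\,]$, then
  $u^*S = [\,x \mid \Phi(ux)\,]$ and
  $S \wedge S' = [\,x \mid \Phi(x) \text{ and } \Psi(x)\,]$.
\item[(d)] For $Q, R \in \PP_{\{X\}}$, we have
  $\forall_X(Q \Rightarrow R) =
   [\,i \mid x \in R \text{ for all } x \in Q \text{ over } i\,]$.
\end{enumerate}
\end{mylemma}
\begin{proof}
(a) Reindexing is functorial and preserves meets.

(b) If $u$ is valid from $W$ to $P$ and $w \in W$, then $uw \in P$, because
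valid morphisms compose. For the converse, take $w = \id$ at stage $W$. If
$\Phi$ describes both $S$ and $S'$, the same morphisms are valid into them.
Taking identities gives $S \le S'$ and $S' \le S$.

(c) By (a), a morphism $v$ is valid into $u^*S$ iff $uv$ is valid into $S$,
and it is valid into $S \wedge S'$ iff it is valid into both. Now apply the
tests for $S$ and $S'$.

(d) For $u : qW \to pX$, the hypotheses on $q$ give
\begin{align*}
  W \le u^*\forall_X(Q \Rightarrow R)
  &\iff W \le \forall_{u^*X}\big((u^+)^*Q \Rightarrow (u^+)^*R\big) \\
  &\iff \pi^*W \wedge (u^+)^*Q \le (u^+)^*R .
\end{align*}
The elements of $\{u^*X\}$ are the pairs $\langle w,x\rangle$ with $x$ over
$uw$. By (a) and (b), the last inequality therefore says that $x \in R$ for
all $w \in W$ and all $x \in Q$ over $uw$. \qed
\end{proof}

\subsection{Lifting SCCompCs}\label{sec:lifting}

\begin{mydefinition}[Kura]
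The category $\EP$ is the pullback of $q^\to : \PP^\to \to \BB^\to$ along
$\pi : \EE \to \BB^\to$. Its objects are thus triples $A = (X,P,Q)$ such that
$\pi_X$ is valid from $Q$ to $P$. A morphism $(X,P,Q) \to (X',P',Q')$ is an
$f : X \to X'$ such that $pf$ is valid from $P$ to $P'$ and $\{f\}$ is valid
from $Q$ to $Q'$; we call such an $f$ \emph{valid} as well. The functors
\[ U : \EP \to \EE, \qquad \pq : \EP \to \PP, \qquad \{-\} : \EP \to \PP \]
send $A$ to $X$, $P$ and $Q$, respectively. Note that $U$ is faithful.
\end{mydefinition}

Throughout, let $A = (X,P,Q)$ and $B = (Y,Q,R)$, and let $u$ be valid from
$P'$ to $P$. Put $N = \pi_{\prod_X Y}^*X$, so that the elements of $\{N\}$ are
the pairs $\langle k,x\rangle$ with $\pi k = \pi x$. The morphisms
$a = \pi_{\prod_X Y}^+$ and $e = \pi_N \cdot a$ send such a pair to $x$ and to
$k \cdot x$. In this notation, Kura's formulas are
\begin{align*}
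  u^*A &= \big(u^*X,\ P',\ \pi^*P' \wedge (u^+)^*Q\big), \\
  1P &= \big(1qP,\ P,\ \pi^*P\big), \\
  \Cop_A B &= \big(\Cop_X Y,\ P,\ (\kappa^{-1})^*R\big), \\
  \Prd_A B &= \big(\Prd_X Y,\ P,\
      \pi^*P \wedge \forall_N(a^*Q \Rightarrow e^*R)\big).
\end{align*}
All four are objects of $\EP$; for the third, use $\pi\kappa = \pi_X\pi_Y$.
Lemma~\ref{lem:sets} turns the formulas into the rules familiar from sets:
\begin{gather}
  \langle i,x\rangle \in \{u^*A\} \iff i \in P' \text{ and } x \in Q,
    \label{eq:re} \\
  \kappa y \in \{\Cop_A B\} \iff y \in R, \label{eq:sum} \\
  \{\Prd_A B\} = [\,k \mid \pi k \in P \text{, and } k \cdot x \in R
     \text{ for all } x \in Q \text{ over } \pi k\,]. \label{eq:prod}
\end{gather}

\begin{mylemma}\label{lem:fib}
The morphisms $\bar u : u^*A \to A$ make $\pq$ a split fibration.
\end{mylemma}
\begin{proof}
By~\eqref{eq:re}, $\bar u$ is valid. Let $v : P'' \to P'$ and
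$f : (Z,P'',T) \to A$ be valid, with $pf = uv$. In $\EE$ there is a unique $g$
above $v$ with $\bar u g = f$. It is valid, since for $z \in T$ we have
$\{g\}z = \langle v\pi z, \{f\}z\rangle \in \{u^*A\}$. So $\bar u$ is
cartesian.

We have $\id^*A = A$ because $Q \le \pi^*P$. Both $\{v^*u^*A\}$ and
$\{(uv)^*A\}$ consist of the $x$ with $\pi x \in P''$ and $u^+v^+x \in Q$; the
further condition $v\pi x \in P'$ in the former is automatic. Hence
$v^*u^*A = (uv)^*A$, and the liftings compose as they do in $\EE$. \qed
\end{proof}

Three adjunctions of $p$ remain to be lifted. In each case one of the two
functors is already lifted, and the other is lifted on objects. It then
suffices to show that \emph{a morphism is valid iff its transpose is valid}.
Indeed, the bijection of hom-sets then restricts to valid morphisms and stays
natural in the argument of the lifted functor. This determines an adjunction.
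Its unit, its counit and the action of the new adjoint on morphisms are
obtained by transposition, so they are those of $p$.

\begin{mylemma}\label{lem:unit}
With $1$ and $\{-\}$ as above, $\pq$ is a full comprehension category with
unit, and its projection $\pi_A$ is $\pi_X : Q \to P$.
\end{mylemma}
\begin{proof}
If $Z$ is terminal in $\EE_{qP}$, then $(Z,P,\pi^*P)$ is terminal above $P$,
because the unique vertical $f : X \to Z$ satisfies $\pi\{f\}x = \pi x \in P$
for $x \in Q$. By~\eqref{eq:re}, $u^*(Z,P,\pi^*P) = (u^*Z,P',\pi^*P')$. So $1$
is a fibred terminal object, and reindexing preserves it strictly if this is
so in $p$.

The transpose of $f : 1qP' \to X$ is $t = \{f\}\pi^{-1}$. The elements of
$\{1P'\}$ are the $\pi^{-1}i$ with $i \in P'$. Hence $\{f\}$ is valid from
$\{1P'\}$ to $Q$ iff $t$ is valid from $P'$ to $Q$, and in that case
$pf = \pi_X t$ is valid too. So $1 \dashv \{-\}$ lifts, and $\pi_A = \pi_X$.

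A commutative square from $\pi_A$ to $\pi_{A'}$ in $\PP$ is a commutative
square in $\BB$ whose two other sides are valid. Since $p$ is full, it comes
from a unique $f$, and this $f$ is valid by definition. \qed
\end{proof}

For the next two lemmas, put $A' = u^*A$ and $B' = (u^+)^*B$, where
$u^+ : \{A'\} \to Q$. Let $C = (Z,P,T)$ be any object above $P$.
By~\eqref{eq:re}, the elements of $\{\pi_A^*C\}$ are the pairs
$\langle x,z\rangle$ with $x \in Q$, $z \in T$ and $\pi x = \pi z$.

\begin{mylemma}\label{lem:sum}
The adjunction $\Cop_X \dashv \pi_X^*$ lifts to $\Cop_A \dashv \pi_A^*$, and
$u^*\Cop_A B = \Cop_{A'}B'$.
\end{mylemma}
\begin{proof}
By~\eqref{eq:sum}, a vertical $f : \Cop_X Y \to Z$ is valid from $\Cop_A B$ to
$C$ iff $\{f\}\kappa y \in T$ for all $y \in R$. By Lemma~\ref{lem:laws}(a),
its transpose is valid from $B$ to $\pi_A^*C$ under the same condition, since
$y \in R$ implies $\pi y \in Q$.

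The objects $u^*\Cop_A B$ and $\Cop_{A'}B'$ have the same underlying type,
whose elements all have the form $\kappa y$. By \eqref{eq:re}, \eqref{eq:sum}
and Lemma~\ref{lem:laws}(c),
\begin{align*}
  \kappa y \in \{u^*\Cop_A B\}
    &\iff \pi\pi y \in P' \text{ and } u^{++}y \in R, \\
  \kappa y \in \{\Cop_{A'}B'\}
    &\iff \pi\pi y \in P' \text{ and } u^{++}y \in R
          \text{ and } u^+\pi y \in Q.
\end{align*}
The last condition is redundant, because $u^+\pi y = \pi u^{++}y$ and
$R \le \pi^*Q$. \qed
\end{proof}

\begin{mylemma}\label{lem:prod}
The adjunction $\pi_X^* \dashv \Prd_X$ lifts to $\pi_A^* \dashv \Prd_A$, and
$u^*\Prd_A B = \Prd_{A'}B'$.
\end{mylemma}
\begin{proof}
Let $f : Z \to \Prd_X Y$ be vertical, so that $\pi\{f\}z = \pi z \in P$ for
$z \in T$. By~\eqref{eq:prod}, $f$ is valid from $C$ to $\Prd_A B$ iff
$\{f\}z \cdot x \in R$ for all $z \in T$ and all $x \in Q$ over $\pi z$. By
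Lemma~\ref{lem:laws}(b), its transpose is valid from $\pi_A^*C$ to $B$ under
the same condition.

The objects $u^*\Prd_A B$ and $\Prd_{A'}B'$ have the same underlying type.
Since $\pi k \in P'$ implies $u\pi k \in P$, rule~\eqref{eq:prod} and
Lemma~\ref{lem:sets}(c) give
\begin{align*}
  \{u^*\Prd_A B\} &= [\,k \mid \pi k \in P' \text{, and } u^+k \cdot x \in R
      \text{ for all } x \in Q \text{ over } u\pi k\,], \\
  \{\Prd_{A'}B'\} &= [\,k \mid \pi k \in P' \text{, and }
      k \cdot x' \in \{B'\}
      \text{ for all } x' \in \{A'\} \text{ over } \pi k\,].
\end{align*}
Suppose $\pi k \in P'$. By~\eqref{eq:re}, the $x'$ in the second line are the
pairs $\langle \pi k, x\rangle$ with $x$ as in the first. For such a pair,
$k \cdot x'$ is over $x' \in \{A'\}$, so it belongs to $\{B'\}$ iff
$u^{++}(k \cdot x') \in R$. By Lemma~\ref{lem:laws}(c), this says
$u^+k \cdot x \in R$. The two conditions on $k$ are therefore equivalent, and
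they describe the same predicate. \qed
\end{proof}

The lifting theorem of~\cite[\S3.1]{kura} follows.

\begin{mytheorem}[Kura]\label{thm:main}
Let $p : \EE \to \BB$ be a SCCompC, and let $q : \PP \to \BB$ be a posetal
fibred ccc with $p$-products. Then $\pq : \EP \to \PP$ is a SCCompC, and
$(U,q) : \pq \to p$ is a split fibred functor that strictly preserves the
SCCompC structure.
\end{mytheorem}
\begin{proof}
The predicate $\top$ on the terminal object of $\BB$ is terminal in $\PP$,
since every morphism into it is valid. Lemmas~\ref{lem:fib}--\ref{lem:prod}
give a split full comprehension category with unit, with both adjoints to each
$\pi_A^*$. By construction, $(U,q)$ sends its terminal object, its chosen
liftings, the functors $1$, $\{-\}$, $\Cop$, $\Prd$, and the units and counits
to those of $p$.

Consequently, the canonical morphism $\{B\} \to \{\Cop_A B\}$ is $\kappa$. Its
inverse is valid by~\eqref{eq:sum}, so coproducts are strong. Likewise, $U$
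sends the two BC morphisms to those of $p$, which are identities. They are
endomorphisms by Lemmas~\ref{lem:sum} and~\ref{lem:prod}, and $U$ is faithful,
so they are identities. \qed
\end{proof}

Only products depend on Lemma~\ref{lem:sets}(d). The rest of the structure
needs just fibred finite meets in $q$. Meets alone do not give products.

\begin{myexample}\label{ex:adm}
Let $p$ be a SCCompC over the category of $\omega$-cpos, such as continuous
families~\cite{ahman}. Let $q$ be the fibration of admissible subsets, that
is, subsets closed under suprema of $\omega$-chains. Kura leaves open whether
$\pq$ has products~\cite[\S6.3]{kura}. We show, using ordinary points of cpos,
that it does not.

Let $I$ be the chain $0 < 1 < \dots < \omega$. Put $C_T = (1I, I, \pi^*T)$ for
admissible $T \subseteq I$, and $A = C_{\{\omega\}}$. Let $B$ be the unit type
above $\{A\}$, refined by the empty predicate. There is exactly one vertical
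morphism $\pi_A^*C_T \to B$ if $\omega \notin T$, and none otherwise. Suppose
a right adjoint of $\pi_A^*$ sends $B$ to $(Z,I,S)$. Then the same count holds
for continuous sections $s$ of $\pi_Z$ with $s(T) \subseteq S$. The case
$T = \emptyset$ shows that $\pi_Z$ has a unique section $s$, and the cases
$T = \{n\}$ show that $s(n) \in S$ for all finite $n$. Hence
$s(\omega) \in S$, which contradicts the case $T = \{\omega\}$.
\end{myexample}

\section{Related Work}

\paragraph{Dependent refinement types.}
The category $\EP$ and the formulas for its structure are taken
from~\cite{kura}. Our $a$ and $e$ absorb the symmetry isomorphism in the
product formula there. The construction is applied to probabilistic programs
in~\cite{kuraunno}. It also appears in Kura's dissertation~\cite{thesis},
whose text we have not compared with ours. Interpreting a type as a type
paired with a predicate, with clause~\eqref{eq:set} for functions, is older:
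see the subset theory in~\cite{nps} and the deliverables model
in~\cite{hofmann}.

\paragraph{Categorical semantics.}
Hermida~\cite{hermida} lifts cartesian closed structure to the total category
of a fibration, which is the simply typed ancestor of Theorem~\ref{thm:main}.
Schaefer, He and New~\cite{shn} mechanize an analogue of his result using
displayed presheaves, also for simple types.

The closest written proof that we know for dependent products is
Uemura's~\cite[\S III-A]{uemura}, for type-theoretic fibration categories. He
forms a fibrewise product, reindexes it along a counit, pushes it forward and
pulls it back along a unit. He then verifies the universal property by a chain
of five correspondences, modulo canonical isomorphisms. His fibres need not be
posets, which accounts for part of that work, and the calculation in
Lemma~\ref{lem:sets}(d) is the posetal core of his chain. To reach
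Theorem~\ref{thm:main} by that route, one must also pass between pushforwards
and adjoints on fibres, and prove splitness and the strict BC conditions. Here
the same rules \eqref{eq:re}--\eqref{eq:prod} give both the adjunctions and
the strict equations.

Our elements are those of the positive representation of Melli\`es and
Zeilberger~\cite[\S3.2]{mz}, from whom we also take the word ``valid''. The
equation $P = [\,x \mid x \in P\,]$ is the posetal case of their full
faithfulness result. Lemma~\ref{lem:sets}(d) is a form of the Kripke--Joyal
clauses for $\forall$ and $\Rightarrow$~\cite[\S VI.6]{mm}; see~\cite{agh} for
such clauses in dependent type theory. Those clauses quantify over later
stages. Definition~\ref{def:elements} moves that quantifier into the meaning
of the brackets, which is why \eqref{eq:prod} has the same form
as~\eqref{eq:set}.

\section{Conclusion and Future Work}

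We proved Kura's lifting theorem by justifying set-builder notation in a
posetal fibration and then reasoning as with subsets. We did not treat the
liftings of fibred coproducts, monads and Conway operators in~\cite{kura},
which need further hypotheses, or the soundness theorems built on them. Fibred
coproducts involve joins and direct images, which are specified by the
morphisms out of them. It would be interesting to find a dual notation that
handles these as directly.

\end{document}
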